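\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of Frances' theorem]{A short proof of Frances' theorem on the pseudo-Riemannian Lichnerowicz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frances proved that, for $2\leq p\leq q$, the manifold $\Ss^1\times\Ss^{p+q-1}$ carries a two-parameter family of pairwise distinct conformal structures of type $(p,q)$ which are essential and not conformally flat. We give a short proof, in which the two parameters appear as the eigenvalues of a $2\times2$ matrix determined, up to conjugacy, by the kernel of the Weyl tensor.
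\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of a theorem of Frances, which answers the following question of D'Ambra and Gromov in the negative.

\begin{question}[\cite{DG}, p.~96]
\label{question}
Must a compact pseudo-Riemannian manifold of dimension at least $3$ be conformally flat if its conformal structure is essential?
\end{question}

Here a conformal structure is \emph{essential} if none of its metrics is invariant under the whole conformal group. Following \cite{Fr2}, we call it \emph{strongly essential} if the conformal group preserves no finite Borel measure that is positive on all nonempty open sets. On a compact manifold the volume of a metric is such a measure, so the second property implies the first.

The question originates in a conjecture of Lichnerowicz about Riemannian manifolds, which Ferrand \cite{Fe} and Obata \cite{Ob} proved: the round sphere is the only compact essential example. In Lorentzian signature there are many compact essential manifolds \cite{Fr1}, but those of \cite{Fr1} are all conformally flat. In the remaining signatures, conformal flatness fails too.

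\begin{theorem}[Frances \cite{Fr2}]
\label{main}
Let $2\leq p\leq q$. On $\Ss^1\times\Ss^{p+q-1}$ there is a family of analytic conformal structures of type $(p,q)$, indexed by the pairs $(a,b)$ with $0<b<a<1$, whose members are strongly essential and nowhere conformally flat. No two of them are conformally diffeomorphic.
\end{theorem}

The construction has since been extended to other symmetric spaces by Cort\'es and Leistner \cite{CL}, to CR manifolds by Case, Curry and Matveev \cite{CCM}, and to further parabolic geometries by Erickson \cite{Er} and Aldape \cite{Al}.

Most of the proof in \cite{Fr2} is spent on the last assertion of the theorem. The \emph{image} of the Weyl tensor defines a foliation with a single closed leaf. One finds the four closed lightlike geodesics in this leaf, gives them the conformally invariant projective structures defined by a Schwarzian equation \cite{Ma}, and compares the resulting projective circles. The CR examples of \cite{CCM} are separated by the same method, while the existence theorem \cite[Theorem~3.4]{CL} does not address inequivalence.

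We use the \emph{kernel} of the Weyl tensor instead. On the universal cover, its leaves are the fibres of a linear projection onto $\RR^2$, and a generator of the fundamental group acts on this plane by $\diag(a,b)$. A conformal diffeomorphism therefore induces a smooth conjugacy between two such matrices, and the chain rule shows that their eigenvalues agree. No geodesics, projective parameters or closed leaves are needed. The only fact of conformal geometry that we use is the conformal invariance of the Weyl tensor, which is required anyway to show that the examples are not conformally flat.

This argument, in Section~\ref{distinct}, is our contribution. The examples are exactly those of Frances, with the homotheties parametrized as in \cite{CL}. Sections~\ref{essential} and~\ref{curvature} are streamlined versions of his arguments, and the idea of extracting a foliation from the Weyl tensor is also his. Weyl tensors of the form $\pm\omega\otimes\omega$, and the associated local surface of leaves, appear in the work of Derdzinski and Roter \cite{DR}. As in \cite{Fr2}, nothing is claimed about the Lorentzian case of Question~\ref{question}.

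\section{The examples and their properties}

Put $n=p+q\geq4$. Write the points of $\RR^n$ as $(x,y,u,v,z)$, where $z\in\RR^{n-4}$ is absent if $n=4$. On the simply connected manifold $X=\RR^n\setminus\{0\}$, consider the metric
\[
g=2\,dx\,du+2\,dy\,dv+y^2dx^2+\sum_{j=1}^{n-4}\epsilon_j\,dz_j^2,
\]
where $p-2$ of the $\epsilon_j$ equal $-1$ and the other $q-2$ equal $1$. The $(x,u)$ and $(y,v)$ blocks both have determinant $-1$, so $g$ has type $(p,q)$. The linear maps
\[
L_{a,b}(x,y,u,v,z)=(ax,\ by,\ ab^2u,\ a^2bv,\ abz),\qquad a,b>0,
\]
commute with each other and satisfy $L_{a,b}^*\,g=(ab)^2g$.

Let $a,b\in(0,1)$, so that all the diagonal entries of $L_{a,b}$ lie in $(0,1)$. Along every orbit in $X$ of the flow $t\mapsto L_{a^t,b^t}$, the Euclidean norm decreases from $+\infty$ to $0$ with negative derivative. Each orbit thus meets the unit sphere exactly once, transversally, and
\[
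\RR\times\Ss^{n-1}\longrightarrow X,\qquad (t,\theta)\longmapsto L_{a^t,b^t}(\theta),
\]
is an analytic diffeomorphism. It conjugates $(t,\theta)\mapsto(t+1,\theta)$ to $L_{a,b}$. Hence
\[
M_{a,b}=X/\langle L_{a,b}\rangle
\]
is analytically diffeomorphic to $\Ss^1\times\Ss^{n-1}$, and $[g]$ descends to an analytic conformal structure of type $(p,q)$ on it. Theorem~\ref{main} follows from the three propositions below.

\subsection{Each $M_{a,b}$ is strongly essential}
\label{essential}

The homothety
\[
L_{1/2,1}(x,y,u,v,z)=(x/2,\ y,\ u/2,\ v/4,\ z/2)
\]
commutes with $L_{a,b}$, so it induces a conformal transformation $\psi$ of $M_{a,b}$. The $L_{a,b}$-invariant set $\{xy\neq0\}$ projects to a nonempty open set $\Omega\subset M_{a,b}$.

\begin{proposition}
Every finite $\psi$-invariant Borel measure on $M_{a,b}$ vanishes on $\Omega$. In particular, $M_{a,b}$ is strongly essential.
\end{proposition}

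\begin{proof}
If $xy\neq0$, the forward iterates of $(x,y,u,v,z)$ under $L_{1/2,1}$ converge to $(0,y,0,0,0)\in X$. The forward $\psi$-orbit of any point of $\Omega$ therefore converges to a point outside $\Omega$, so no point of $\Omega$ is recurrent. By Poincar\'e's recurrence theorem, the nonrecurrent points of a homeomorphism of a compact metric space form a null set for every finite invariant Borel measure.
\end{proof}

\subsection{The Weyl tensor vanishes nowhere}
\label{curvature}

We regard the curvature tensor $R$ and the Weyl tensor $W$ of $g$ as covariant $4$-tensors, and we set $\omega=dx\wedge dy$.

\begin{proposition}
\label{weyl}
We have $W=\omega\otimes\omega$. In particular, $M_{a,b}$ is nowhere conformally flat.
\end{proposition}

\begin{proof}
The only nonconstant coefficient of $g$ is $g_{xx}=y^2$, and the vector fields $g$-dual to $dx$ and $dy$ are $\partial_u$ and $\partial_v$. Koszul's formula therefore gives
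\[
\nabla_{\partial_x}\partial_x=-y\,\partial_v,\qquad
\nabla_{\partial_x}\partial_y=\nabla_{\partial_y}\partial_x=y\,\partial_u,
\]
and all other covariant derivatives among the coordinate fields are zero. Thus $\partial_u$, $\partial_v$ and the $\partial_{z_j}$ are parallel. By its symmetries, $R$ vanishes whenever one of its four arguments is one of these fields, so $R=\kappa\,\omega\otimes\omega$, where
\[
\kappa=g\bigl(\nabla_{\partial_x}\nabla_{\partial_y}\partial_x-\nabla_{\partial_y}\nabla_{\partial_x}\partial_x,\ \partial_y\bigr)=g(\partial_v,\partial_y)=1.
\]
The plane spanned by $\partial_u$ and $\partial_v$ is totally isotropic, so all scalar products among $dx$ and $dy$ vanish. Every metric trace of $R$ is therefore zero, and $W=R$.
\end{proof}

\subsection{The conformal structure determines the parameters}
\label{distinct}

Let $\pi:X\to\RR^2$ be the surjective submersion $(x,y,u,v,z)\mapsto(x,y)$. Its fibres are copies of $\RR^{n-2}$ or of $\RR^{n-2}\setminus\{0\}$, and they are connected because $n\geq4$. By Proposition~\ref{weyl},
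\[
\ker d\pi=\{\xi\in TX \mid W(\xi,\cdot,\cdot,\cdot)=0\}.
\]
A conformal diffeomorphism of $X$ multiplies $W$ by a positive function, so it preserves $\ker d\pi$.

\begin{proposition}
\label{invariant}
Let $a,b,a',b'\in(0,1)$. If $M_{a,b}$ and $M_{a',b'}$ are conformally diffeomorphic, then $\{a,b\}=\{a',b'\}$.
\end{proposition}

\begin{proof}
Lift the diffeomorphism to a conformal diffeomorphism $F$ of the universal cover $X$. It conjugates one infinite cyclic deck group onto the other, so
\begin{equation}
\label{conjugacy}
F\circ L_{a,b}=(L_{a',b'})^{k}\circ F\qquad\text{with } k=\pm1.
\end{equation}
Since $F$ preserves $\ker d\pi$, the map $\pi\circ F$ is constant on the connected fibres of $\pi$. Thus $\pi\circ F=h\circ\pi$, where $h:\RR^2\to\RR^2$ is the smooth map $h(x,y)=\pi(F(x,y,1,0,0))$. As $\pi\circ F$ is a submersion, the differential of $h$ is invertible at every point. Applying $\pi$ to \eqref{conjugacy} gives
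\[
h\circ\diag(a,b)=\diag(a',b')^{k}\circ h.
\]
Differentiating at the origin, we see that $d_0h$ conjugates $\diag(a,b)$ to $\diag(a',b')^{k}$. These matrices therefore have the same eigenvalues. Since $a,b,a',b'$ lie in $(0,1)$, it follows that $k=1$ and $\{a,b\}=\{a',b'\}$.
\end{proof}

The manifolds $M_{a,b}$ with $0<b<a<1$ are thus pairwise conformally distinct, and Theorem~\ref{main} is proved.

\begin{remark}
In the language of foliations, $a$ and $b$ are the eigenvalues of the linear holonomy of the compact leaf $\pi^{-1}(0)/\langle L_{a,b}\rangle$. They are related to the parameters of \cite{Fr2} by $a=e^{2\beta-\alpha}$ and $b=e^{2\alpha-\beta}$. The domain $\alpha<\beta<\alpha/2<0$ used there corresponds exactly to $0<b<a<1$.
\end{remark}

\end{document}
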